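\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Projective and non-K\"ahler biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two infinite families of equal rank biquotients $G//S$ of compact simple Lie groups by tori, so far known to be symplectic, are complex projective manifolds, and we find further symplectic examples. All such biquotients of dimension less than $18$ are projective, while an $18$-dimensional one admits no K\"ahler structure. This disproves a conjecture of Goertsches, Konstantis and Zoller. As a tool we prove that for even $d$ every complex vector bundle of rank at least $d$ over $\CP^d$ has an algebraic structure.
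\end{abstract}

\section{Introduction}

Let $G$ be a compact, simply connected, simple Lie group and $S\subset G\times G$ a torus of dimension $\operatorname{rank}G$ whose action on $G$ by left and right multiplication is free modulo its kernel. The biquotient $G//S$ is an inhomogeneous relative of the full flag manifold of $G$. These spaces were classified by Eschenburg \cite{Esch}, and it is natural to ask how much of the geometry of the flag manifold they retain.

Kapovitch \cite{Kap} asked which biquotients are K\"ahler. The Eschenburg flag $\SU(3)//S_{12}$ is, by \cite{Esch3,EZ}. Goertsches, Konstantis and Zoller \cite[Theorem 2.2]{GKZ} constructed symplectic forms on the three families
\[
\SU(n)//S_{k2},\qquad \spin(2n)//S_2,\qquad \SP(n)//S_2
\]
(the notation is recalled in Section \ref{sec:list}). They also found a K\"ahler structure on $\SU(4)//S_{12}$ and conjectured that every $G//S$ has one. Later work concerns quotients of $\SU(3)$ \cite{GKZ2,IK}. To our knowledge these two spaces have remained the only inhomogeneous K\"ahler examples with $G$ simple.

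In this paper we strengthen ``symplectic'' to ``projective'' for the first family whenever $n$ is odd, and for the whole second family, see Theorem \ref{thm:main}. The same theorem covers $\spin(7)//S_1$ and every $G//S$ of dimension less than $18$. In Section \ref{sec:sympl} we show that $\spin(7)//S_1$ and $\spin(9)//S_1$, which lie outside the three families, are symplectic.

The difficulty with $\SU(n)//S_{k2}$ is to put a holomorphic structure on a bundle of rank $n-1$ over $\CP^{n-1}$. Every topological bundle over $\CP^2$ or $\CP^3$ has one, by work of Schwarzenberger, Horrocks, Atiyah--Rees and Vogelaar, see \cite[Chapter I, \S6]{OSS}. We know of no general result for a fixed rank in higher dimensions; the theorem of Asok, Bachmann and Hopkins \cite{ABH} produces algebraic structures on an affine variety homotopy equivalent to $\CP^d$, and not on $\CP^d$ itself. In Section \ref{sec:bundles} we settle the problem for rank $d$ when $d$ is even, and for all ranks greater than $d$, see Theorem \ref{thm:bundles}.

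In Section \ref{sec:non} we show that the conjecture fails in dimension $18$: no K\"ahler manifold is homeomorphic to $\spin(7)//S_2$, see Theorem \ref{thm:non}. We do not obtain a complete classification. The cases left open are listed in Remark \ref{rem:open}.

\section{Symplectic structures on biquotients}\label{sec:sympl}

\subsection{The classification}\label{sec:list}

We use the notation of \cite[Section 2.2]{GKZ}. Let $e_1,\ldots,e_n$ be the standard basis of the Lie algebra of the diagonal torus of $\U(n)$, and let a prime denote the projection to $\mathfrak{su}(n)$. By \cite{Esch}, see also \cite{Ziller}, every $G//S$ is diffeomorphic to a flag manifold or to the quotient by one of the tori $S_{k1},S_{k2},S_1,S_2$ with the following Lie algebras.
\begin{itemize}
\item For $G=\SU(n)$ and $1\le k\le n/2$:
\begin{align*}
\mathfrak{s}_{k1}&=\langle (2e_n;e_1+e_n)',\ (0;e_a-e_1),\ (0;e_b-e_n)\ :\ a\le k<b\rangle,\\
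\mathfrak{s}_{k2}&=\big\langle \big(2\textstyle\sum_{i\le k}e_i;\ e_n-e_1+2\sum_{i\le k}e_i\big)',\ (0;e_a-e_1)\ :\ a<n\big\rangle.
\end{align*}
\item For $G=\spin(2n)$, $\spin(2n+1)$ or $\SP(n)$:
\[
\mathfrak{s}_1=\langle (e_n;0),\ (0;e_a-e_n):a<n\rangle,\qquad
\mathfrak{s}_2=\langle (e_1+\dots+e_n;0),\ (0;e_a):a<n\rangle.
\]
\end{itemize}
The tori $S_{11}$ and $S_{12}$ are conjugate. For $\SP(2)\cong\spin(5)$ the tori $S_1$ and $S_2$ give diffeomorphic quotients, as one sees by exchanging left and right.

\subsection{Transitive actions on spheres}

The following lemma is an instance of the construction in \cite[Section 2.1]{GKZ}.

\begin{lem}\label{lem:sphere}
Let $G$ act orthogonally on $\RR^{2d+2}$, transitively on the unit sphere and with connected stabilizer $K$. Let $T'$ be a maximal torus of $K$, and let $C\subset G$ be a circle whose image is the group of unit scalars of an orthogonal complex structure. Then $C\backslash G/T'$ is the bundle with fiber $K/T'$ associated to a principal bundle over $\CP^d$, and it is symplectic.
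\end{lem}

\begin{proof}
The kernel of the representation is central in $K$, so it lies in $T'$, and we may replace $G$ by its image. Then $C$ acts freely on $G/K$ with quotient $\CP^d$. Hence $C\backslash G\to\CP^d$ is a principal $K$-bundle, and $C\backslash G/T'$ is associated to it. The fiber has a $K$-invariant symplectic form. Its class extends to the total space, because fiber and base have no cohomology in odd degrees. By Thurston's theorem \cite{Thurston}, a compact bundle over a symplectic base with these two properties is symplectic.
\end{proof}

The lemma applies to $\SP(n)//S_2$ and to $\spin(2n)//S_2$ through the standard representations. The spin representations give more. The corresponding extensions of $S_1$ appear in Eschenburg's tables \cite[Table A]{Ziller}.

\begin{thm}\label{thm:spin}
The biquotient $\spin(7)//S_1$ is a bundle of flag manifolds of $\mathrm{G}_2$ over $\CP^3$, and $\spin(9)//S_1$ is a bundle of flag manifolds of $\spin(7)$ over $\CP^7$. Both are symplectic.
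\end{thm}

\begin{proof}
Write $S_1=C\times T'$. For $n=3,4$ the group $\spin(2n+1)$ acts transitively on the unit sphere of its real spin representation $\RR^8$ (resp.\ $\RR^{16}$), with stabilizer $\mathrm{G}_2$ (resp.\ $\spin(7)$) of rank $n-1$. The weights are $\frac12(\pm1,\ldots,\pm1)$. Thus $2e_n$ acts as a complex structure. The weights $\pm\frac12(1,\ldots,1)$ vanish on $T'$, so $T'$ fixes a unit vector and is a maximal torus of its stabilizer. Now apply Lemma \ref{lem:sphere}.
\end{proof}

\begin{rem}\label{rem:low}
The biquotient $\SU(4)//S_{21}$ also has this form. Indeed $(e_1+e_4)'$ lies in the span of $e_2-e_1$ and $e_3-e_4$, so $S_{21}=C\times T'$ with $C$ generated by $2e_4'$. Under $\SU(4)\to\SO(6)$ this element becomes a complex structure, and $T'$ fixes a unit vector. Hence $\SU(4)//S_{21}\cong\spin(6)//S_2$.
\end{rem}

\section{Vector bundles on projective spaces}\label{sec:bundles}

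\begin{thm}\label{thm:bundles}
Let $W$ be a topological complex vector bundle of rank $r\ge d$ over $\CP^d$. If $d$ is even or $r>d$, then $W$ admits an algebraic structure.
\end{thm}

Let $t=[\OO(1)]$ and $h=c_1(\OO(1))$. The algebraic and the topological $K$-ring of $\CP^d$ are both $\ZZ[t]/(t-1)^{d+1}$. The Chern character $t\mapsto e^h$ embeds this ring in $\QQ[h]/(h^{d+1})$. A topological bundle of rank at least $d$ is determined by its class \cite[Chapter 9]{Hus}. So it suffices to show that for even $d$ every class of rank $d$ is the class of an algebraic bundle. The other cases follow by adding trivial summands and, for odd $d$, by restricting from $\CP^{d+1}$.

For the rest of this section $d=2m>0$ is even and all bundles are algebraic.

\subsection{Three modifications}

We call a bundle $F$ \emph{$a$-bounded} if $F(a)$ and $F^*(a)$ are globally generated, and \emph{symplectic} if it has a nondegenerate alternating form with values in $\OO$. We use two standard facts. A globally generated bundle of rank greater than $d$ has a nowhere vanishing section \cite[Chapter I, \S4.3]{OSS}. By the Koszul complex, the kernel of a surjection $V\to\OO(a)$ is a quotient of $(\Lambda^2V)(-a)$.

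The first two operations below are elementary transformations along a divisor. The third is a monad of the kind that defines null correlation bundles and their generalizations \cite{Ein}. What matters for us is that it allows both signs of $\eps$.

\begin{lem}\label{lem:moves}
Let $F$ be an $a$-bounded bundle of rank $d$ and $\eps$ an integer with $|\eps|\le a$. There is a $5a$-bounded bundle $E$ of rank $d$ such that
\begin{enumerate}
\item[(i)] $[E]=[F]+t^{-a}(t^{\eps}-1)$, if $\eps\ge0$;
\item[(ii)] $[E]=[F]+t^{a}(t^{\eps}-1)$, if $\eps\le0$;
\item[(iii)] $[E]=[F]+t^{a}(t^\eps-1)+t^{-a}(t^{-\eps}-1)$ and $E$ is symplectic, if $F$ is symplectic.
\end{enumerate}
If only $F(a)$ is assumed to be globally generated, there is still a bundle $E$ with the class in (i) such that $E(a)$ is globally generated.
\end{lem}

\begin{proof}
(i) Put $V=F\oplus\OO(\eps-a)$. Then $V(a)$ is globally generated of rank $d+1$, so $V$ has a subbundle $\OO(-a)$. Let $E$ be the quotient. The bundle $E(a)$ is globally generated, which proves the last assertion. If $F$ is $a$-bounded, then $V^*(a)$ is globally generated. Since $E^*$ is a quotient of $(\Lambda^2V^*)(-a)$, so is $E^*(3a)$.

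(ii) Apply (i) to $F^*$ and $-\eps$, and dualize.

(iii) The bundle $V=F\oplus\OO(a+\eps)\oplus\OO(-a-\eps)$ is symplectic and $2a$-bounded. The sum of the first two summands has rank $d+1$ and is globally generated after twisting by $\OO(a)$. It therefore contains a subbundle $L\cong\OO(-a)$. Like every line subbundle of $V$, it is isotropic. So $E=L^\perp/L$ is a symplectic bundle of class $[V]-t^{a}-t^{-a}$. As $L^\perp$ is the kernel of $V\to\OO(a)$, it is a quotient of $(\Lambda^2V)(-a)$. Hence $E(5a)\cong E^*(5a)$ is globally generated.
\end{proof}

\subsection{An auxiliary bundle}

Let $A=\QQ[h]/(h^d)$. By Vandermonde's determinant, the elements $e^{xh}$ for any $d$ distinct rational numbers $x$ form a basis of $A$. Likewise the elements $\cosh(xh)$ (resp.\ $\sinh(xh)$) for $m$ distinct positive rational $x$ form a basis of the even (resp.\ odd) part of $A$.

\begin{prop}\label{prop:aux}
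There are a bundle $F$ of rank $d$, integers $0<a_1<\dots<a_d$ and positive rational numbers $w_1,\ldots,w_d$ such that $F(a_1)$ is globally generated and
\[
d-\ch(F)=h\sum_{j=1}^d w_je^{-a_jh}.
\]
\end{prop}

\begin{proof}
Put $x_i=5^i$ and $y_j=j\,5^{d+1}$ for $1\le i,j\le d$. For numbers $\eps_i$ define elements of $A$ by
\[
\phi_i=\begin{cases}
\eps_i(e^{x_ih}-e^{-x_ih})& i\le m,\\
\eps_ie^{-x_ih}& i>m,\ \eps_i\ge0,\\
\eps_ie^{x_ih}& i>m,\ \eps_i<0.
\end{cases}
\]
For $i>m$ the even part of $\phi_i$ is $\eps_i\cosh(x_ih)$, whatever the sign of $\eps_i$. So we can choose rational $\eps_{m+1},\ldots,\eps_d$ such that $\sum_{i>m}\phi_i+\sum_je^{-y_jh}$ is odd. We then choose $\eps_1,\ldots,\eps_m$ to cancel this odd element. Clearing denominators, we obtain integers $\eps_i$ and $w>0$ with
\[
\sum_{i=1}^d\phi_i=-w\sum_{j=1}^de^{-y_jh}.
\]

Let $q\ge\max|\eps_i|$ be a positive integer. Starting from the symplectic bundle $\OO^d$, apply Lemma \ref{lem:moves} for $i=1,\ldots,d$ with $a=qx_i$ and $\eps=\eps_i$. Use (iii) for $i\le m$, and (i) or (ii) for $i>m$. This is possible because $x_{i+1}=5x_i$. The result is a $qy_1$-bounded bundle $F_q$.

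Write $\ch(F_q)-d=h\Phi_q(h)$ with $\Phi_q\in A$. It is a sum of terms $e^{\pm qx_ih}(e^{\pm\eps_ih}-1)/h$, and $\Phi_q(h/q)\to\sum_i\phi_i$ as $q\to\infty$. Thus for large $q$ all coordinates of $-\Phi_q(h/q)$ in the basis $e^{-y_jh}$ are positive. Take $F=F_q$ and $a_j=qy_j$.
\end{proof}

\subsection{Sums of powers}

To reach a prescribed class exactly we need an arithmetic lemma. Its proof uses iterated differences, as in the ``easier Waring problem'' \cite{Wright}. Let $R=\ZZ[u]/(u-1)^d$.

\begin{lem}\label{lem:arith}
Let $a_1<\dots<a_d$ be integers and $\zeta_1,\zeta_2,\ldots\in R$. Write $\zeta_N=\sum_jw_j(N)u^{Na_j}$ in $R\otimes\QQ$, and assume that $w_j(N)/N\to w_j>0$ for all $j$. Then for large $N$ the element $\zeta_N$ is a sum of powers $u^a$ with $a\ge Na_1$, repetitions allowed.
\end{lem}

\begin{proof}
Dividing by $u^{Na_1}$ we may assume $a_1=0$. The element $u^a=\sum_{j<d}\binom aj(u-1)^j$ is a polynomial of degree less than $d$ in $a$. Hence $u^a=\sum_j\ell_j(a/N)u^{Na_j}$, where the $\ell_j$ are the Lagrange polynomials of the nodes $a_j$. Fix $0<\delta<1$ with $2^d\delta\max_{[0,1]}|\ell_j|<w_j$ for all $j$, and set
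\[
L=\lfloor\delta N\rfloor,\qquad \beta=2^d(1+u+\dots+u^{L-1}).
\]
For large $N$ the coordinates of $\zeta_N-\beta$ in the basis $u^{Na_j}$ are positive. Taking integer parts gives
\[
\zeta_N=\beta+\sum_jn_ju^{Na_j}+\gamma
\]
with integers $n_j\ge0$ and an element $\gamma\in R$ whose coordinates lie in $[0,1)$. It now suffices to represent $\gamma$ by an integer polynomial of degree less than $L$ with coefficients of absolute value at most $2^d$.

Call an element of $R$, depending on $N$, \emph{moderate} if its coefficient at $(u-1)^j$ is $O(N^j)$ for every $j$. The powers $u^a$ with $0\le a=O(N)$ are moderate, and hence so is $\gamma$. Let $B=\lfloor L/(2d)\rfloor$. A \emph{block} of order $j<d$ is a polynomial
\[
\pm u^c(u^{b_1}-1)\cdots(u^{b_j}-1),\qquad 1\le b_i\le B,\quad 0\le c<L/2.
\]
It has degree less than $L$, at most $2^j$ monomials, and coefficients of absolute value at most $2^j$. It is moderate, uniformly in $c$ and the $b_i$, and it is congruent to $\pm b_1\cdots b_j(u-1)^j$ modulo $(u-1)^{j+1}$.

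Suppose that $\gamma'\in(u-1)^jR$ is moderate, with coefficient $z=O(B^j)$ at $(u-1)^j$. Write $|z|=z_0+z_1B+\dots+z_jB^j$ with $0\le z_i<B$ for $i<j$, so that $z_j=O(1)$. This shows that $|z|$ is a sum of $O(1)$ products $b_1\cdots b_j$ with $1\le b_i\le B$. Subtracting the corresponding blocks from $\gamma'$ leaves a moderate element of $(u-1)^{j+1}R$. After $d$ such steps, $\gamma$ is written as a sum of $O(1)$ blocks.

In this procedure the shifts $c$ are free. We choose each one so that the new block shares no monomial with the earlier blocks. This excludes only $O(1)$ values of $c$, so it is possible for large $N$. The sum of the blocks is then the required polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Let $\xi$ be a class of rank $d$ and write $\ch(\xi)-d=hg(h)$. Take $F$ from Proposition \ref{prop:aux}, and let $F_N$ be its pullback under $[z_0:\dots:z_d]\mapsto[z_0^N:\dots:z_d^N]$. Then $F_N(Na_1)$ is globally generated.

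Put $u=t^{-1}$. The class $\xi-[F_N]$ has rank zero, so it equals $(t-1)\zeta_N$ with $\zeta_N\in R$. Identifying $R\otimes\QQ$ with $A$ by $u=e^{-h}$, we have
\[
\zeta_N(h)=\frac{h}{e^h-1}\Big(g(h)+N\sum_jw_je^{-Na_jh}\Big).
\]
Therefore $\zeta_N(h/N)/N\to\sum_jw_je^{-a_jh}$, which is the hypothesis of Lemma \ref{lem:arith}. For large $N$ we obtain integers $Na_1\le b_1\le b_2\le\dots\le b_s$ with
\[
\xi=[F_N]+\sum_{i=1}^st^{-b_i}(t-1).
\]
Starting from $F_N$, apply the last assertion of Lemma \ref{lem:moves} with $\eps=1$ and $a=b_1,\ldots,b_s$, in this order. The result is a bundle of class $\xi$.
\end{proof}

\section{K\"ahler structures on biquotients}\label{sec:kaehler}

\subsection{Flag bundles}

We need a standard extension of \cite[Lemma 4.2]{GKZ} to arbitrary flag manifolds.

\begin{lem}\label{lem:flag}
Let $K$ be a compact connected Lie group with maximal torus $T'$, and let $H\to K$ be a homomorphism, where $H=\U(r)$ or $\SU(r)$. Let $P\to\CP^d$ be a principal $H$-bundle such that $P\times_H\mathbb{C}^r$ admits an algebraic structure. Then $P\times_HK/T'$ is diffeomorphic to a smooth projective variety.
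\end{lem}

\begin{proof}
The bundle $P\times_HH_{\mathbb C}$ is isomorphic to an algebraic principal bundle $\mathcal P$, namely a frame bundle. For $H=\SU(r)$ we use here that the determinant is algebraically trivial, and that its trivialization is unique up to homotopy since $H^1(\CP^d;\ZZ)=0$. The flag manifold $K/T'$ is a closed $K_{\mathbb C}$-orbit in the projectivization of a representation $V$. So $\mathcal P\times_{H_{\mathbb C}}K/T'$ is a smooth closed subvariety of the projective variety $\mathbb P(\mathcal P\times_{H_{\mathbb C}}V)$.
\end{proof}

\subsection{Examples of projective biquotients}

\begin{thm}\label{thm:main}
The following biquotients are diffeomorphic to smooth complex projective varieties, and in particular are K\"ahler:
\begin{enumerate}
\item $\SU(n)//S_{k2}$ for all odd $n\geq3$ and all $k$;
\item $\spin(2n)//S_2$ for all $n\ge3$;
\item $\spin(7)//S_1$;
\item every $G//S$ of dimension less than $18$.
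\end{enumerate}
\end{thm}

\begin{proof}
1. For the moment let $n\geq3$ be arbitrary; the case $k=1$ of the following description is \cite[Proposition 4.3]{GKZ}. The elements $(0;e_a-e_1)$ generate a maximal torus $T'$ of $\SU(n-1)$. Sending a matrix to its last column and the flag spanned by its other columns identifies $\SU(n)/T'$ with the space of pairs $(v,\mathcal F)$, where $v\in S^{2n-1}$ and $\mathcal F$ is a full flag in $v^\perp$.

The remaining generator of $\mathfrak s_{k2}$ gives a circle which multiplies from the left by $\operatorname{diag}(z^2I_k,I_{n-k})$, and from the right by a diagonal matrix with last entry $\bar z$. It thus acts by
\[
(v,\mathcal F)\mapsto(D_zv,D_z\mathcal F),\qquad D_z=\operatorname{diag}(zI_k,\bar zI_{n-k}).
\]
Conjugating the last $n-k$ coordinates turns the action on $S^{2n-1}$ into the Hopf action. Hence $\SU(n)//S_{k2}$ is the flag bundle of the complex vector bundle $\{(v,v'):v'\perp v\}/S^1$ of rank $n-1$ over $\CP^{n-1}$. For odd $n$ this bundle is algebraic by Theorem \ref{thm:bundles}, and Lemma \ref{lem:flag} applies.

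2. The principal bundle in Lemma \ref{lem:sphere} is $C\backslash\SO(2n)\to\CP^{n-1}$, with $C$ the center of $\U(n)$. Since $\U(n)$ is already transitive on $S^{2n-1}$, the subspace $C\backslash\U(n)$ is a reduction to $\U(n-1)\subset\SO(2n-1)$. The associated vector bundle has fiber $\operatorname{Hom}(\ell,\ell^\perp)$ over the line $\ell$. It is the tangent bundle of $\CP^{n-1}$, so Lemma \ref{lem:flag} applies.

3. The $\mathrm G_2$-bundle over $\CP^3$ from Theorem \ref{thm:spin} reduces to $\SU(3)$, because $\mathrm G_2/\SU(3)=S^6$ is $5$-connected. Every vector bundle over $\CP^3$ admits an algebraic structure \cite[Chapter I, \S6]{OSS}, so Lemma \ref{lem:flag} applies once more.

4. The groups in question are $\SU(2)$, $\SU(3)$, $\SU(4)$, $\SP(2)$ and $\mathrm G_2$. Flag manifolds are projective and the quotient of $\SU(2)$ is $S^2$. By Section \ref{sec:list} and part 1, it remains to treat $\SU(4)//S_{21}$, $\SU(4)//S_{k2}$ and $\SP(2)//S_2$. The first is covered by Remark \ref{rem:low} and part 2. The others are flag bundles of vector bundles over $\CP^3$, of rank $3$ by the proof of part 1 and of rank $2$ by Lemma \ref{lem:sphere}.
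\end{proof}

\section{A biquotient without K\"ahler structure}\label{sec:non}

\begin{thm}\label{thm:non}
No compact K\"ahler manifold is homeomorphic to the $18$-dimensional biquotient $M=\spin(7)//S_2$.
\end{thm}

The cohomology of $M$ has the Hard Lefschetz property \cite[Proposition 4.8]{GKZ}, so a finer obstruction is needed. We first determine the canonical class from the Riemann--Roch formula, following the method of Hirzebruch and Kodaira for $\CP^n$ \cite{HK}. Then we use Mori theory.

\subsection{Characteristic classes}

We have $M=C\backslash\SO(7)/T^2$, where $C$ is the center of $\U(3)\subset\SO(7)$ and $T^2$ is the maximal torus of $\SO(5)$. Let $x_1,x_2$ and $y$ be the Chern classes of the principal bundle $\SO(7)\to M$ which correspond to $T^2$ and $C$. By \cite{Esch2}, see also \cite[Theorem 4.7]{GKZ},
\begin{equation}\label{eq:ring}
H^*(M;\QQ)=\QQ[x_1,x_2,y]/(x_1^2+x_2^2-3y^2,\ x_1^2x_2^2-3y^4,\ y^6).
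\end{equation}
We write $(m_1,m_2,k)$ for the class $m_1x_1+m_2x_2+ky$. Each of the three circles generates $\pi_1(\SO(7))$. So $M$ is simply connected and $\pi_2(M)\subset\ZZ^3$ consists of the vectors with even coordinate sum. Dually,
\[
H^2(M;\ZZ)=\ZZ^3+\ZZ\,(\tfrac12,\tfrac12,\tfrac12).
\]
Trivializing $T\SO(7)$ by right translations shows that $TM$ is stably the bundle associated to the adjoint action of $C$ on $\mathfrak{so}(7)$, cf.\ \cite{Singhof}. Its nonzero weights are $2,2,2,1,1,1$. Hence $w_2(M)=y\bmod 2$ and $p(M)=(1+4y^2)^3(1+y^2)^3$, which gives
\[
p_1(M)=15y^2,\qquad \hat A(M)=1-\tfrac58y^2+\tfrac{409}{1920}y^4.
\]
All these data are invariant under exchanging $x_1$ and $x_2$, and under changing the sign of any generator.

The space $M$ fibers over $N=C\backslash V_2(\RR^7)$ with fiber $\SO(5)/T^2$. The cohomology of the Stiefel manifold $V_2(\RR^7)$ is $\ZZ$ in degrees $0$ and $11$, $\ZZ_2$ in degree $6$, and zero otherwise. The Gysin sequence thus gives $\int_Ny^5=\pm2$, cf.\ \cite{KZ}. On the fiber, the Euler class is $x_1x_2(x_1^2-x_2^2)=2x_1^3x_2$ and the Euler characteristic is $8$. For a suitable orientation we get the first of the following numbers, and \eqref{eq:ring} yields the others:
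\[
\int x_1^3x_2y^5=8,\qquad \int x_1^5x_2y^3=24,\qquad \int x_1^7x_2y=48,\qquad \int x_1^5x_2^3y=24.
\]
Each of the symmetries above reverses the sign of $x_1^3x_2y^5$. So the integral is antisymmetric in $x_1,x_2$, and vanishes on monomials with an even exponent. Put
\[
\Delta=m_1m_2(m_1^2-m_2^2),\quad \sigma=m_1^2+m_2^2,\quad \theta=m_1^2m_2^2,\quad Q=7k^4+21\sigma k^2+6\sigma^2+15\theta.
\]
Expanding the exponential, we find for every power series $\sum f_jy^j$ that
\[
\int e^{m_1x_1+m_2x_2}\sum f_jy^j=\Delta\Big(\frac43f_5+\frac\sigma5f_3+\Big(\frac{\sigma^2}{105}+\frac\theta{42}\Big)f_1\Big).
\]
For $a=(m_1,m_2,k)$ this gives
\begin{align*}
V(a)&:=\int e^a=\frac{k\Delta Q}{630},\\
P(a)&:=\int e^{a/2}\hat A(M)=\frac{k\Delta}{322560}\,(Q-350k^2-315\sigma+2863).
\end{align*}
Since $Q$ is positive away from the origin, the real zero set of $V$ is the union of the kernels of the five linear forms
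\begin{equation}\label{eq:forms}
k,\quad m_1,\quad m_2,\quad m_1+m_2,\quad m_1-m_2.
\end{equation}

\subsection{The canonical class}

From now on let $X$ be a compact K\"ahler manifold homeomorphic to $M$. The class $w_2$ and, by Novikov's theorem, the rational Pontryagin classes of $X$ are those of $M$.

\begin{lem}\label{lem:c1}
The manifold $X$ is projective and $H^2(X;\mathbb C)=H^{1,1}(X)$. After applying one of the symmetries above, $c_1(X)=(4,2,3)$. The canonical bundle $K_X$ is not nef.
\end{lem}

\begin{proof}
Let the unit circle act on $H^{p,q}$ by $z^{p-q}$. This defines automorphisms of the real cohomology ring which preserve $V$. Being connected, the circle preserves the real line spanned by each form in \eqref{eq:forms}, and hence fixes each form. So it acts trivially on $H^2$, that is, $H^2=H^{1,1}$. By Kodaira's theorem $X$ is projective. As $H^2$ generates the cohomology, $\chi(\OO_X)=1$.

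Let $c_1(X)=(m_1,m_2,k)$, normalized so that $m_1\ge m_2\ge0$ and $k\ge0$. By Riemann--Roch, $P(c_1)=\pm1$, with the plus sign exactly if the complex orientation is the one chosen above. In particular $m_1>m_2>0$ and $k>0$. Since $c_1-y\in2H^2(M;\ZZ)$, either the $m_i$ are even and $k$ is odd, or the $m_i$ are odd and $k$ is even. For $m_1\le5$ we have the following possibilities.
\[
\begin{array}{c|l|l}
(m_1,m_2)&P&\text{values}\\\hline
(3,1)&k(k^2-4)(k^2-16)/1920&0,0,2,\ldots\text{ for }k=2,4,6,\ldots\\
(4,2)&k(k^2-1)(k^2+11)/480&0,1,9,\ldots\text{ for }k=1,3,5,\ldots\\
(5,1)&k(k^2-4)(k^2+32)/384&0,6,\ldots\text{ for }k=2,4,\ldots\\
(5,3)&k(k^2+8)(k^2+44)/192&6,\ldots\text{ for }k=2,\ldots
\end{array}
\]
In each row the later values increase. If $m_1\ge6$, then $\Delta\ge210$, and either $\sigma\ge40$ and $\theta\ge144$, or $\sigma\ge50$. In this range the last factor of $P$ increases with $k$, $\sigma$ and $\theta$, and is at least $2520$. Thus $P>1$.

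We conclude that $c_1=(4,2,3)$ and that the orientations agree. Then $K_X^9=-9!\,V(c_1)<0$, so $K_X$ is not nef.
\end{proof}

\subsection{Extremal contractions}

We use the following results on a smooth projective variety $Z$.
\begin{itemize}
\item[(A)] If $K_Z$ is not nef, there is a $K_Z$-negative extremal ray, spanned by a curve $\Gamma$, and a morphism $f\colon Z\to Z'$ which contracts exactly the curves in this ray. The line bundles of degree zero on $\Gamma$ are the pullbacks from $Z'$ \cite[Theorem 3.7]{KM}.
\item[(B)] If $-K_Z$ has degree at least $l$ on every rational curve in the ray, then the nontrivial fibers of $f$ have dimension at least $l-1$ \cite[Theorem 1.1]{Wis}.
\item[(C)] If all fibers have dimension at most one, then $Z'$ is smooth, and $f$ is a conic bundle or the blow-up of a smooth subvariety of codimension two \cite{Ando}, \cite[Theorem 1.2]{Wis}.
\item[(D)] If $K_Z$ is nef and big and $n=\dim Z$, then the Miyaoka--Yau inequality $(2(n+1)c_2-nc_1^2)K_Z^{n-2}\ge0$ holds \cite{Zhang}.
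\end{itemize}
We also record a consequence of (A).
\begin{itemize}
\item[(E)] Suppose that rational divisor classes $a_i$ satisfy a homogeneous relation $q(a_i)=0$ of degree $e$, and that $f$ has a fiber $F$ of dimension at least $e$. Then $q(a_i\cdot\Gamma)=0$.
\end{itemize}
Indeed, take an ample rational class $\omega$ with $\omega\cdot\Gamma=1$. Then $a_i-(a_i\cdot\Gamma)\omega$ is a pullback and vanishes on $F$, whereas $\omega^e|_F\ne0$.

\begin{lem}\label{lem:P1}
There is a smooth $\CP^1$-fibration $f\colon X\to Y$ onto a projective manifold such that $f^*H^2(Y;\QQ)$ is spanned by $s=x_1+x_2$ and $y$.
\end{lem}

\begin{proof}
Let $f\colon X\to Y$ be given by (A), and let $U\subset H^2(X;\RR)$ be the plane of classes vanishing on $\Gamma$. The equation $x_1^2+x_2^2=3y^2$ has no nonzero rational solution. By (E) all fibers have dimension at most one, so (C) applies.

Suppose that $f$ is a blow-up with exceptional divisor $D$. Then $V|_U\not\equiv0$. On the other hand $\dim f(D)=7$, so $D\cdot a^8=0$ for all $a\in U$. This says that the directional derivative $\partial_DV$ vanishes on $U$. Hence, as rational functions on $U$,
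\begin{equation}\label{eq:poles}
\sum_\ell\frac{\ell(D)}{\ell}+\frac{\partial_DQ}{Q}=0,
\end{equation}
where $\ell$ runs through the forms \eqref{eq:forms}. The last term has no real pole away from the origin. So $\ell(D)=0$ whenever $\ell|_U$ is not proportional to the restriction of another of the five forms. We distinguish two cases.

If $y\notin U$, the last four forms are pairwise nonproportional on $U$, and $k$ is proportional to at most one of them. Three of them therefore vanish on $D$, so $D$ is a multiple of $y$. Now only the term $k(D)/k$ in \eqref{eq:poles} can have a real pole, and so $D=0$.

If $y\in U$, then $U$ is spanned by $y$ and a class $\alpha=(\alpha_1,\alpha_2,0)$ with $\Delta(\alpha)\ne0$. The last four forms are proportional to each other on $U$, but not to $k$. It follows that $k(D)=0$ and that the whole sum over $\ell$ in \eqref{eq:poles} vanishes. Thus
\[
\partial_DQ=(21k^2+12\sigma)\,\partial_D\sigma+15\,\partial_D\theta
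\]
vanishes on $U$, which forces $\partial_D\sigma=\partial_D\theta=0$ at $\alpha$. The Jacobian of $(\sigma,\theta)$ at $\alpha$ is $4\Delta(\alpha)\ne0$. Again $D=0$.

A nonzero effective divisor has nonzero class, so both cases are impossible, and $f$ is a conic bundle. Then $V|_U=0$, so $U$ is the kernel of one of the forms \eqref{eq:forms}. Let $\Gamma$ be a general fiber. The functional $a\mapsto a\cdot\Gamma$ is integral on $H^2(M;\ZZ)$, so it is an integer multiple of one of the primitive functionals
\[
2k,\quad 2m_1,\quad 2m_2,\quad m_1+m_2,\quad m_1-m_2.
\]
Their values on $c_1(X)$ are $6,8,4,6,2$. Since $c_1(X)\cdot\Gamma=2$, the functional is $m_1-m_2$, and $U$ is spanned by $s$ and $y$. A singular conic would contain a line numerically equivalent to $\Gamma/2$, contradicting primitivity. Hence $f$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We regard $H^*(Y;\QQ)$ as a subring of $H^*(X;\QQ)$. From \eqref{eq:ring} we get
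\begin{equation}\label{eq:Y}
(x_1-x_2)^2=6y^2-s^2,\qquad s^4-6s^2y^2-3y^4=0,\qquad y^6=0.
\end{equation}
Let $\tau=c_1(T_{X/Y})$. It has degree $2$ on the fibers, so $\tau=x_1-x_2+\eta$ with $\eta\in H^2(Y;\QQ)$. As for every oriented $2$-sphere bundle, $\tau^2$ comes from the base. So does $(x_1-x_2)^2$, and integration over the fiber gives $0=f_*\tau^2=4\eta$. Thus $\tau=x_1-x_2$, and
\[
c_1(Y)=c_1(X)-\tau=3(s+y),\qquad p_1(Y)=p_1(X)-\tau^2=s^2+9y^2.
\]

Suppose that $K_Y$ is not nef, and contract an extremal ray of $Y$. The class $\frac12(s+y)$ is integral on $X$ and, by (A), comes from a line bundle on $Y$. So $K_Y$ is divisible by $6$, and by (B) there is a fiber of dimension at least $5$. By (E) the quartic in \eqref{eq:Y} has a nonzero rational zero. This is impossible, since $z^4-6z^2-3$ is irreducible by Eisenstein's criterion.

Hence $K_Y$ is nef. Put $\nu=\int_Ys^3y^5$. By \eqref{eq:Y},
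\[
\int_Ys^5y^3=6\nu,\qquad \int_Ys^7y=39\nu,
\]
and the other monomials of degree $8$ in $s$ and $y$ vanish. An ample class has nonzero volume, so $\nu\ne0$. As $K_Y^8=3^8\cdot704\,\nu$ and $K_Y$ is nef, we have $\nu>0$ and $K_Y$ is big. Using $p_1=c_1^2-2c_2$ we compute
\[
18c_2-8c_1^2=c_1^2-9p_1=18(sy-4y^2),
\]
and
\[
\int_Y(sy-4y^2)(s+y)^6=(144-4\cdot56)\,\nu=-80\,\nu<0.
\]
This contradicts (D).
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether $M$ is symplectic. Among the three families of \cite[Theorem 2.2]{GKZ}, the existence of a K\"ahler structure remains open for $\SU(n)//S_{k2}$ with $n\ge6$ even and for $\SP(n)//S_2$ with $n\ge3$. It is also open for $\spin(9)//S_1$. The first of these cases would follow from Theorem \ref{thm:bundles} for odd $d$ and $r=d$, where our proof breaks down because there are no symplectic bundles of odd rank. For the biquotients not equivalent to one treated here or in \cite{GKZ}, even the existence of a symplectic form is open.
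\end{rem}

\end{document}
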